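# Lepton universality test in the azimuthal modulation of $e^-e^+$ versus $\mu^-\mu^+$ pair production by linearly polarized photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electron–muon universality can be tested by detecting only the recoil proton in $\gamma p\to l^-l^+p$. With unpolarized photons, a $3\sigma$ test of a 1% difference in the proton charge form factor requires a cross section ratio accurate to $7\times10^{-4}$. We show that the corresponding ratio of $\cos2\phi$ modulations, measured with linearly polarized photons, needs an absolute accuracy of only $1.4\times10^{-2}$, or 0.43%. At equal kinematics the relative tolerance is 8 to 15 times larger, although more events are needed. Both proton form factors and the beam energy cancel from this ratio to all orders in leptonic QED. We derive its $O(\alpha)$ correction including hard photons, in closed form for electrons and as a threshold expansion for muons. We also identify a large background, $\gamma p\to e^-e^+\pi^0p$, and estimate that the new ratio is about ten times less sensitive to it.

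---

The proton charge radius measured in ordinary hydrogen now agrees with the value from muonic hydrogen:

$$\mu p\ [1]:\quad R_E=0.8409\,(4)\ \text{fm},\tag{1}$$

$$ep\ [2]:\quad R_E=0.8406\,(15)\ \text{fm}.\tag{2}$$

This settles the spectroscopic side of the radius puzzle [3]. Whether electrons and muons see the same form factors in scattering is still under investigation, notably by MUSE [4] and AMBER [5].

Pauk and Vanderhaeghen [6] proposed to make the comparison with a single photon beam, detecting only the proton in $\gamma p\to l^-l^+p$. Their observable $R_{\mu/e}$ is the $e^-e^++\mu^-\mu^+$ cross section divided by the $e^-e^+$ cross section, the latter being normalized below the muon threshold. A 1% difference in the charge form factor moves $R_{\mu/e}$ by $2\times10^{-3}$. The effect is small because a collinear logarithm makes electrons dominate the rate. Heller *et al.* [7,8] then calculated the complete one-loop corrections on the lepton side, with real emission in the soft-photon limit. A recoil measurement, however, fixes only the total missing mass and cannot exclude hard photons. The recoil asymmetry for linearly polarized photons has been studied at tree level [6,9], and Ref. [6] noted that it distinguishes the two lepton channels.

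In this work we build a universality test on the polarization-dependent part of the cross section alone. This part contains no collinear logarithm, so muons supply 70–80% of it, compared with about 10% of the unpolarized rate. We first show that the proton structure factors out of it. We then derive the inclusive radiative corrections, give the sensitivity, and discuss the backgrounds and the experimental cost.

Let $k$, $p$ and $p'$ be the momenta of the photon and of the initial and final proton, and let $q=p-p'$. We use

$$Q^2=-t=-q^2,\quad W^2=(k+q)^2,\quad \nu=W^2+Q^2,\quad x=\frac{Q^2}{\nu},\quad S=2ME_\gamma,\quad \tau=\frac{Q^2}{4M^2},$$

where $M$ is the proton mass and $E_\gamma$ the photon *lab* energy. The missing mass $W$ includes all radiated photons. The beam has degree of linear polarization $P$, at an angle $\phi$ to the plane of the photon and recoil momenta. The component of $p$ orthogonal to both $k$ and $q$ lies in this plane, and its squared length is

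$$p_\perp^2=\frac{Q^2S(S-\nu)}{\nu^2}-M^2.\tag{3}$$

In the Bethe–Heitler (BH) mechanism the proton exchanges one photon with the leptonic system. It enters through the tensor

$$H^{\mu\nu}=Q^2G_M^2\Big(-g^{\mu\nu}+\frac{q^\mu q^\nu}{q^2}\Big)+D\,(p+p')^\mu(p+p')^\nu,\qquad D=\frac{G_E^2+\tau G_M^2}{1+\tau}.\tag{4}$$

In the $\gamma^*\gamma$ *c.m.* frame, its transverse components are $Q^2G_M^2\delta^{ij}+4Dp_\perp^ip_\perp^j$ and its longitudinal component is $4M^2G_E^2+4Dp_\perp^2$.

Now sum over all final states of leptons and photons. Rotational invariance about the collision axis and parity leave three $\gamma^*\gamma$ cross sections [10]. Two of them, $\sigma_\parallel$ and $\sigma_\perp$, refer to parallel and perpendicular polarizations of the two photons, and $\sigma_L$ refers to a longitudinal virtual photon. There is no longitudinal–transverse interference, since it would need the real photon to change helicity by one unit. We write

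$$\sigma_{\perp,\parallel}=\frac{4\pi\alpha^2}{\nu}(f_T\pm f_A),\qquad \sigma_L=\frac{4\pi\alpha^2}{\nu}f_L .$$

Contracting with $H^{\mu\nu}$ and including the flux and phase-space factor $\alpha\nu/(4\pi S^2Q^4)$ gives

$$\frac{d\sigma}{dt\,dW^2}=\frac{4\alpha^3}{S^2Q^4}\Big\{\big(Dp_\perp^2+\tfrac12Q^2G_M^2\big)f_T+\big(Dp_\perp^2+M^2G_E^2\big)f_L-P\cos2\phi\;Dp_\perp^2\,f_A\Big\}.\tag{5}$$

Equation (5) holds to all orders on the lepton side. The $f_i$ depend only on $W^2$ and $Q^2$. Vacuum polarization of the exchanged photon depends only on $t$ and is absorbed in the form factors.

At tree level a lepton of mass $m$ contributes [10]

$$\begin{aligned}
f_T^{(0)}&=\big[x^2+\bar x^2+r\bar x-\tfrac12r^2\big]L-\beta\big[(1-2x)^2+r\bar x\big],\\
f_L^{(0)}&=4x\bar x\beta-2xrL,\\
f_A^{(0)}&=\beta\big[x^2+\tfrac12r\bar x\big]+r\big[x+\tfrac14r\big]L,
\end{aligned}\tag{6}$$

where $\bar x=1-x$, $r=4m^2/\nu$, $\beta=\sqrt{1-4m^2/W^2}$ and $L=\ln[(1+\beta)/(1-\beta)]$. The $\phi$ average of Eq. (5) then reproduces the coefficients $C_{E,M}$ of Ref. [6] term by term.

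For electrons, $f_T^{(0)}$ contains $L\approx12$, while $f_A^{(0)}$ reduces to $x^2$ up to mass corrections of relative size $5\times10^{-4}$. The modulation in Eq. (5) also involves the proton through the single factor $D$. Let $\Delta\sigma$ be the measured amplitude of the $\cos2\phi$ term. At fixed $t$ and $E_\gamma$, and for $W_0^2<4m_\mu^2<W^2$, we define

$$R_A\equiv\frac{\big[\Delta\sigma/(p_\perp^2f_A^{e(0)})\big]_{W^2}}{\big[\Delta\sigma/(p_\perp^2f_A^{e(0)})\big]_{W_0^2}}.\tag{7}$$

As in Ref. [6], we describe a violation of universality by giving the two leptons different form factors. Writing $f_A^l=f_A^{l(0)}(1+\delta_l)$, we obtain from Eq. (5)

$$R_A=\frac{1+\delta_e(W^2)+\lambda\,\rho\,[1+\delta_\mu(W^2)]}{1+\delta_e(W_0^2)},\qquad \rho=\frac{f_A^{\mu(0)}}{f_A^{e(0)}},\qquad \lambda=\frac{D^\mu}{D^e}.\tag{8}$$

The luminosity, $P$ and $E_\gamma$ have cancelled. If universality holds, $\lambda=1$ and $R_A$ is a pure QED quantity. The unpolarized ratio, in contrast, retains a dependence on $G_M/G_E$ and $E_\gamma$.

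Timelike Compton scattering, two-photon exchange and radiation from the proton do not interfere with the BH amplitude in this measurement. Each such interference contains an odd number of lepton currents, and vanishes by charge conjugation once the lepton states are summed. This argument [8,11] holds for any beam polarization. It also removes the interference with a new scalar, pseudoscalar or axial-vector mediator. At linear order, $R_A$ and $R_{\mu/e}$ therefore test only couplings to $C$-odd lepton currents, such as the vector current.

We turn to $\delta_e$. The function $f_A$ describes forward scattering in which each photon changes helicity by two units. No twist-two fermion operator can do this. Up to $O(m_e^2/Q^2)$, the even moments of $f_A^e$ are thus given by the photon operators [12]

$$O_n^{ij}=F^{+\{i}(i\partial^+)^{n-2}F^{+j\}},\qquad n=2,4,\dots,$$

which are symmetric and traceless in the transverse indices. The only $O(\alpha)$ correction to their matrix elements is the photon wave-function factor, which sets the coupling of the real photon to $\alpha(0)$. Hence $\delta_e$ contains no $\ln m_e$, and it is given by the two-loop Wilson coefficients of massless QED.

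These coefficients follow from conformal symmetry. The method is normally used to pass from forward to off-forward kinematics [13], and we apply it in the opposite direction. At this order only graphs with a single fermion loop contribute. For these graphs the coupling does not run and $e^2O_n$ is not renormalized, so the operator product expansion is conformally covariant.

The primary operator associated with $O_n$ has Lorentz spin $(\frac{n+2}{2},\frac{n-2}{2})$, together with its parity conjugate. The number of conformal three-point structures equals the number of $SO(3)$ singlets in the product of the three Lorentz representations [14]. The representation of $O_n$ contains each spin $2,\dots,n$ once. Two vector currents contain spin 2 once and no higher spin. There is therefore exactly one structure. It follows that the two-loop correction multiplies the contribution of $O_n$ and its descendants by a number $\kappa_n$ that is the same in all kinematics.

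We read off $\kappa_n$ from deeply virtual Compton scattering, for which Ji and Schoenleber calculated the two-loop gluon transversity coefficient. The Abelian limit ($C_F\to1$, $C_A\to0$) of Eqs. (6.3) and (6.7) of Ref. [15] is

$$T(u)\propto\frac1{u\bar u}\Big\{1-\frac{\alpha}{4\pi}\Big[4+\frac{\ln u}{\bar u}+\frac{\ln\bar u}{u}\Big]\Big\},\qquad \bar u=1-u.\tag{9}$$

The $n$th primary is projected out by integrating $T$ against $(u\bar u)^2C^{5/2}_{n-2}(2u-1)$. This Gegenbauer polynomial is proportional to $p_n''(u)$, where $p_n(u)=P_n(1-2u)$ is a Legendre polynomial. For even $n\ge2$, integration by parts gives

$$\int_0^1\!du\,u\bar u\,p_n''=2,\qquad \int_0^1\!du\,u\ln u\;p_n''=\int_0^1\!du\,\frac{p_n-1}{u}=-2H_n,\tag{10}$$

with $H_n=\sum_{j=1}^n1/j$. The two logarithms in Eq. (9) contribute equally, so $\kappa_n=1+\frac{\alpha}{2\pi}(H_n-2)$. In forward kinematics the tree-level result is $x^2$, and hence

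$$\int_0^1dx\,x^{n-1}f_A^e=\frac{1}{n+2}\Big[1+\frac{\alpha}{2\pi}(H_n-2)\Big].\tag{11}$$

To invert the moments, write

$$\frac{H_n}{n+2}=\frac{H_{n+2}}{n+2}-\frac1{(n+1)(n+2)}-\frac1{(n+2)^2}.$$

The three terms are the moments of $-x^2\ln\bar x$, $-x\bar x$ and $x^2\ln x$. The even moments determine the function uniquely, and $\bar x/x=W^2/Q^2$, so

$$\boxed{\;\delta_e=-\frac{\alpha}{2\pi}\Big[\,2+\frac{W^2}{Q^2}+\ln\frac{W^2}{Q^2}\Big].}\tag{12}$$

This is the complete $O(\alpha)$ correction for $m_e\to0$, with virtual, soft and hard photons included. To our knowledge it has not been given before. It amounts to about $-0.5\%$, whereas the unpolarized electron cross section with a soft-photon cut receives corrections of order 10% [7].

The logarithm in Eq. (12) can be checked without Eq. (9). For $W^2\ll Q^2$ the two interfering amplitudes are proportional to $\sqrt{\bar u/u}$ and $\sqrt{u/\bar u}$, where $u$ is now the momentum fraction of the electron. Evolution from $Q$ to $W$ [16] multiplies the first by $1+\frac{\alpha}{4\pi}(3+2\ln u)\ln(Q^2/W^2)$, and the second by the same factor with $u\to\bar u$. Their product integrates to $1+\frac{\alpha}{2\pi}\ln(Q^2/W^2)$, in agreement with Eq. (12).

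For muons the window below the two-pion threshold lies close to $W=2m_\mu$, and we expand in $\beta$ by the method of regions [17]. After angular integration, the hard region of the loop gives even powers of $\beta$ relative to the tree result. Real emission also gives even powers, up to $\ln\beta$, and starts with electric dipole radiation at order $\beta^2$.

Odd powers arise only from potential photon exchange between the final muons. With $\mathbf p$ the muon *c.m.* momentum, this contribution has the form

$$\int d^3l\;\frac{N(\mathbf l)}{(\mathbf l^2-\mathbf p^2-i0)(\mathbf l-\mathbf p)^2}.$$

After summing over spins and averaging over the azimuth of $\mathbf l$ about $\mathbf p$, the numerator $N$ is at each order a real polynomial in the two denominators. Terms that cancel the first denominator are scaleless. Terms that cancel only the second are proportional to $i|\mathbf p|$ and drop out of the cross section. What remains is $N(\mathbf p)$, the squared tree amplitude times the forward-scattering vertex. The odd terms are therefore independent of the production mechanism. They equal those known for $\gamma^*\to\mu^-\mu^+$, namely $\pi\alpha(1+\beta^2)/(2\beta)$ [18].

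At order $\beta^0$ only the $^1S_0$ state is produced. Its hard correction is $(\alpha/\pi)h$, twice the one-loop correction to the $\gamma^*\gamma\to{}^1S_0$ amplitude [19]. In terms of $\xi=Q^2/(Q^2+4m_\mu^2)$ and $a=\operatorname{artanh}\sqrt\xi$,

$$\begin{aligned}h(\xi)={}&\pi^2\Big(\frac14-\frac{7\xi}{12}\Big)-\frac{5+4\xi}{1+\xi}-\frac{2\xi(2+\xi)}{(1+\xi)^2}\ln\frac{2}{1-\xi}\\&+6\sqrt\xi\,a+(1-3\xi)\,a^2-\xi\,\mathrm{Li}_2\Big(-\frac{1+\xi}{1-\xi}\Big).\end{aligned}\tag{13}$$

At $Q^2=0$ this is the parapositronium value $\pi^2/4-5=-2.53$. At $Q^2=0.03$ GeV$^2$, where $\xi=0.402$, it is $-2.36$.

We determine the $\beta^2$ term at $Q^2=0$. Let $(4\pi\alpha^2/W^2)f_{++}$ be the cross section for equal photon helicities. It splits as $f_{++}=f_{\rm odd}+f_{\rm even}$ under reflection in a plane containing the collision axis. Perpendicular polarizations select the odd part and parallel polarizations the even part, while helicity-two states contribute equally to both. Thus $2f_A=f_{++}-2f_{\rm even}$. Through order $\beta^3$, only the $^3P_0$ state contributes to $f_{\rm even}$. Omitting the Coulomb terms treated above, the inclusive series of Ref. [20] and the two-photon $^3P_0$ correction of Ref. [21] read

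$$\begin{aligned}f_{++}&=2\beta+\tfrac43\beta^3+\frac\alpha\pi\Big\{2\beta h(0)+\beta^3\Big[\tfrac{32}{3}\ln2\beta+\tfrac{\pi^2}{6}-\tfrac{202}{9}\Big]\Big\},\\ f_{\rm even}&=2\beta^3\Big[1+\frac\alpha\pi\Big(\tfrac{\pi^2}{4}-\tfrac73\Big)\Big].\end{aligned}\tag{14}$$

At tree level this gives $2f_A=2\beta-\frac83\beta^3$, as does Eq. (6). Dividing the $O(\alpha)$ part by the tree result and collecting all terms, we find

$$\delta_\mu=\frac\alpha\pi\Big\{\frac{\pi^2(1+\beta^2)}{2\beta}+h(\xi)+\beta^2\Big[\frac{16}{3}\ln2\beta-\frac{119}{9}-\frac{\pi^2}{12}\Big]+O(\xi\beta^2,\ \beta^4\ln\beta)\Big\}.\tag{15}$$

The coefficient of $\beta^2\ln\beta$ is fixed by soft dipole emission and holds for every $\xi$.

We have not calculated the remainder in Eq. (15), but its size can be gauged at $Q^2=0$. At $\beta^2=3/4$, well above our range, the numerical results of Ref. [22] give $-5.5$ for the curly bracket and Eq. (15) gives $-0.9$. The difference is $-8\beta^4$. We accordingly assign to $\delta_\mu$ the uncertainty $10(\alpha/\pi)\beta^2(\xi+\beta^2)$, which is an estimate and not a bound. The second-order Coulomb term, $5\times10^{-4}$ at $W^2=0.05$ GeV$^2$, is smaller than this uncertainty.

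Table I evaluates Eqs. (8), (12) and (15) for the scenario of Ref. [6], in which $G_E^\mu/G_E^e=1.01$ at $-t=0.03$ GeV$^2$. With $G_M=2.79\,G_E^e$ for both leptons, this corresponds to $\lambda-1=1.88\times10^{-2}$.

**Table I.** The two ratios at $-t=0.03$ GeV$^2$. For $R_A$ we take $W_0^2=0.03$ GeV$^2$, and the entries hold at any beam energy that reaches these kinematics. The ratio $R_{\mu/e}$ is evaluated at tree level for $E_\gamma=0.5$ GeV. "Shift" is the effect of $G_E^\mu/G_E^e=1.01$, and "tolerance" is the relative accuracy needed to see it at $3\sigma$.

| $W^2$ (GeV$^2$) | 0.05 | 0.06 | 0.07 |
|---|---|---|---|
| $\rho$ | 2.118 | 3.532 | 4.487 |
| $\delta_e$ (%) | $-0.49$ | $-0.55$ | $-0.60$ |
| $\delta_\mu$ (%) | 2.93(13) | 1.5(4) | 0.9(6) |
| $R_A$ for $\lambda=1$ | 3.186(3) | 4.594(14) | 5.54(3) |
| Shift of $R_A$ | 0.041 | 0.068 | 0.086 |
| **Tolerance on $R_A$ (%)** | **0.43** | **0.49** | **0.52** |
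| $R_{\mu/e}$ | 1.051 | 1.093 | 1.122 |
| Shift of $R_{\mu/e}$ | 0.0009 | 0.0017 | 0.0022 |
| **Tolerance on $R_{\mu/e}$ (%)** | **0.029** | **0.051** | **0.065** |

The last column reproduces the requirement of Ref. [6], an absolute accuracy of $7\times10^{-4}$ on $R_{\mu/e}$. The relative tolerance on $R_A$ is larger by factors of 15, 10 and 8 in the three columns. A given error on the relative detection efficiency of the two mass bins therefore biases the test that much less.

The theory is best controlled at $W^2=0.05$ GeV$^2$. There an absolute accuracy of $1.4\times10^{-2}$ suffices, and the estimated QED uncertainty is five times smaller. It corresponds to about 0.003 fm in the difference between the muonic and electronic radii.

We next consider a background that is not among those discussed in Ref. [6]. Choosing $W$ above the $\pi^0$ peak does not remove pion production. The beam photon can convert into an $e^-e^+$ pair and a quasireal photon carrying a fraction $z$ of its energy, which then produces a $\pi^0$. Such an event appears at missing mass $W$ when $z=(Q^2+m_\pi^2)/\nu$.

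The flux of these photons is governed by the functions of Eq. (6). Let $K^2$ be the virtuality of the photon, $x'$ the Bjorken variable of the pair, and $y=z/x'$. The overlap of the photon's light-cone polarization vectors with the transverse basis that defines $f_{T,A}$ is the matrix $\delta_{ij}+2\hat k_i\hat k_j(1-y)/y$, where $\hat k$ is the direction of its transverse momentum. Averaging over $\hat k$ multiplies the unpolarized part of the tensor by $[1+(1-y)^2]/y^2$ and the traceless part by $1/y^2$. The equivalent-photon formula [23] then gives, to leading logarithmic accuracy, the unpolarized and linearly polarized fluxes

$$\{\Phi,\Phi_A\}=\frac{\alpha^2}{2\pi^2z}\int_{m_e^2}^{Q^2}\frac{dK^2}{K^2}\int_z^1dx'\,\big\{[1+(1-y)^2]f_T,\ -f_A\big\}.\tag{16}$$

Inserting $f_T=[x'^2+(1-x')^2]\ln(K^2/m_e^2)$ and $f_A=x'^2$, and writing $\ell=\ln(Q^2/m_e^2)$, we obtain

$$\Phi=\Big(\frac{\alpha}{2\pi}\Big)^2\ell^2\Big[1-z+2(1+z)\ln z+\frac{4(1-z^3)}{3z}\Big],\qquad \Phi_A=-\Big(\frac{\alpha}{2\pi}\Big)^2\ell\;\frac{2(1-z^3)}{3z}.\tag{17}$$

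The polarized flux has one logarithm fewer. Its kernel is the Abelian part of the two-loop kernel for linearly polarized gluons [24]. With $\Sigma$ the beam asymmetry of $\gamma p\to\pi^0p$, the background is

$$\frac{d\sigma^{\rm tail}}{dt\,dW^2}=\frac z\nu\big[\Phi-P\cos2\phi\;\Sigma\,\Phi_A\big]\frac{d\sigma_{\pi^0}}{dt}\bigg|_{zE_\gamma}.\tag{18}$$

Throughout Table I, $z\Phi/\nu\approx7\times10^{-4}$ GeV$^{-2}$ and $z|\Phi_A|/\nu\approx1\times10^{-4}$ GeV$^{-2}$.

At $E_\gamma=0.5$ GeV the degraded photon lies near the $\Delta$ resonance. For an estimate we take $d\sigma_{\pi^0}/dt\sim1$ mb/GeV$^2$ and $\Sigma\sim1/3$. With $G_E=0.91$, the 1% scenario changes the unpolarized cross section by 14–19 nb/GeV$^4$ and the modulation at $P=1$ by 8–11 nb/GeV$^4$. Before any partial cancellation against the reference bin, the tail is then roughly 40 times the signal for $R_{\mu/e}$ and 3–4 times the signal for $R_A$.

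At this energy both tests therefore need a $\pi^0$ veto or a subtraction, but for $R_A$ it can be about ten times less accurate. Alternatively one can raise $E_\gamma$, which leaves $R_A$ unchanged. The tail drops below a tenth of the $R_A$ signal once $|\Sigma|\,d\sigma_{\pi^0}/dt\lesssim10\ \mu$b/GeV$^2$, as it does above the resonance region.

The squared timelike Compton amplitude and $\gamma p\to\pi^0\gamma p$ must still be subtracted, as in Ref. [6]. We have not calculated their modulations. Positivity limits each modulation to the corresponding unpolarized rate. In the signal bin at $W^2=0.05$ GeV$^2$ and $E_\gamma=0.5$ GeV, they can therefore matter at most 1.3 times as much for $R_A$ as for $R_{\mu/e}$. This limit is reached only for a beam asymmetry of $\pm1$.

The main cost of the new test is statistical. From $N$ events, an asymmetry $A$ is determined with relative error $\sqrt{2/N}/(P|A|)$. Since $|A|\approx5\%$, the tolerances in Table I require $(3\text{–}4)\times10^7/P^2$ events in the signal bin, compared with $2.4\times10^6$ for $R_{\mu/e}$ at $W^2=0.07$ GeV$^2$. Both counts exclude the reference bin. The missing-mass scale must also be known to about $6\times10^{-5}$ GeV$^2$, for which the $\pi^0$ peak and the muon threshold provide calibration points. The ratio $R_A$ is thus the better test when the relative normalization of the two bins or the $\pi^0$ tail limits the accuracy. The same polarized data yield $R_{\mu/e}$ after averaging over $\phi$.

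In conclusion, the $\cos2\phi$ modulation of the recoil proton provides a lepton universality test whose Standard Model BH prediction is independent of the proton form factors. Including hard photons, we predict $R_A=3.186(3)$ at $-t=W_0^2=0.03$ GeV$^2$ and $W^2=0.05$ GeV$^2$, where the error estimates the omitted terms of the muon threshold expansion. After background subtraction, a measurement to 0.43% would establish a 1% difference between the muonic and electronic charge form factors at $3\sigma$. The unpolarized test needs 0.065% at its most favorable point in Table I. Linearly polarized tagged photon beams exist at MAMI and Jefferson Lab, and the attainable luminosity will decide how far they can take this test.
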